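\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\la=\lambda
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
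\newtheorem*{teoC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Degrees prime to $q$ in principal $p$-blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any two distinct primes $p$ and $q$ we determine the finite groups $G$
whose principal $p$-block has no irreducible character of degree divisible
by~$q$. Unless $G$ has a composition factor from an explicit list, this
happens precisely when $\bO^{q'}(G/\bO_{p'}(G))$ has a nilpotent Hall
$\{p,q\}$-subgroup. The list consists of certain linear and unitary groups of
degree~$p$, certain small Ree groups, and four sporadic groups, and our
criterion covers the groups involving these as well. This answers a question
of Giannelli, Malle and Vallejo.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be distinct primes, and let $B_0(G)$ be the principal
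$p$-block of a finite group $G$. This paper is about the condition
\begin{equation}
 q\nmid\chi(1)\quad\text{for all }\chi\in\Irr(B_0(G)).\tag{$*$}
\end{equation}
Giannelli, Malle and Vallejo \cite{GMV19} asked for a characterisation of the
groups satisfying $(*)$, that is, for an It\^o--Michler theorem for principal
blocks, and the question was raised again by Malle and Navarro \cite{MN20}.
The main theorem of \cite{GMV19} settles the case $q=2$, provided that
$p\ne7$ or that $M_{22}$ is not a composition factor of $G$: then $(*)$ means
that $G/\bO_{p'}(G)$ has odd order. Here we answer the question for all pairs
of primes and all finite groups.

Write $\PSL_n(-r)$ for $\operatorname{PSU}_n(r)$. We call a triple $(S,p,q)$
\emph{special} if it is one of the following:
\begin{enumerate}
 \item $S=\PSL_p(\eps r)$ with $\eps=\pm1$, where $q>p$ and
  $\eps r\equiv1\pmod{pq}$, and moreover $\eps r\equiv1\pmod 4$ if $p=2$;
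 \item $S=\tw2G_2(r)$ with $r=3^{2m+1}>3$, where $p=2$ and $q$ divides $r+1$;
 \item $(J_1,2,3)$, $(J_1,2,5)$, $(M_{11},5,3)$, $(M_{22},7,2)$ or
  $(J_4,7,11)$.
\end{enumerate}

\begin{teoA}
 Let $G$ be a finite group and let $p\ne q$ be primes. Set
 $L=\bO^{q'}(G/\bO_{p'}(G))$, let $E$ be the product of the components of $L$,
 and let $P\in\Syl_p(E)$. Then $G$ satisfies $(*)$ if, and only if,
 \begin{enumerate}
  \item[\rm(a)] $|L:E|$ is prime to $p$ and $L=EC_L(P)$; and
  \item[\rm(b)] for each component $K$ of $L$, either $K$ has a nilpotent Hall
   $\{p,q\}$-subgroup or $(K,p,q)$ is special.
 \end{enumerate}
 In particular, if $(S,p,q)$ is special for no composition factor $S$ of $G$,
 then $G$ satisfies $(*)$ if, and only if, $L$ has a nilpotent Hall
 $\{p,q\}$-subgroup.
\end{teoA}

Both a sufficient and a necessary condition for $(*)$ were known. Malle and
Navarro \cite{MN20} proved that every group with a nilpotent Hall
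$\{p,q\}$-subgroup satisfies $(*)$. This is one half of their height zero
conjecture for two primes. The other half, proved by Liu, Wang, Willems and
Zhang \cite{LWWZ24}, assumes $(*)$ for both $(p,q)$ and $(q,p)$. The closest
earlier result is due to Moret\'o and Schaeffer Fry \cite[Thm.~C]{MS24}, and
to Navarro and Wolf \cite{NW01} for $\{p,q\}$-separable groups: if $G$
satisfies $(*)$ and has no composition factor as in~(3), then a Sylow
$p$-subgroup of $G$ normalises a Sylow $q$-subgroup. Neither condition is
equivalent to $(*)$, as is pointed out in \cite{MS24} using $\PSL_2(11)$ with
$(p,q)=(2,3)$ and $\mathfrak A_5$ with $(p,q)=(3,2)$. Nor can $L$ be replaced
by $G/\bO_{p'}(G)$ in the last sentence of Theorem~A: take $(p,q)=(3,7)$ and
extend $\PSL_2(64)$ by a field automorphism of order~$3$.

We deduce Theorem A from two results, both of which depend on the
Classification of Finite Simple Groups. The first one determines the simple
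groups with property $(*)$.

\begin{teoB}
 A non-abelian simple group $S$ of order divisible by $pq$ satisfies $(*)$ if,
 and only if, $S$ has a nilpotent Hall $\{p,q\}$-subgroup or $(S,p,q)$ is
 special.
\end{teoB}

The second one controls the outer automorphisms.

\begin{teoC}
 Let $A$ be an almost simple group satisfying $(*)$, with socle $S$ of order
 divisible by $p$, and let $P\in\Syl_p(S)$. If $\bO^{q'}(A/S)=A/S$, then
 $|A:S|$ is prime to $p$ and $A=SC_A(P)$.
\end{teoC}

For $q=2$ we obtain \cite[Thm.~A]{GMV19} with its restriction removed.

\begin{corD}
 Let $p$ be odd. All irreducible characters in $B_0(G)$ have odd degree if,
 and only if, either $G/\bO_{p'}(G)$ has odd order, or $p=7$ and, up to
 isomorphism,
 $$(M_{22})^k\le\bO^{2'}(G/\bO_{7'}(G))\le\Aut(M_{22})^k
   \quad\text{for some }k\ge1.$$
\end{corD}

Several cases of Theorem B are quoted from \cite{GMV19}, \cite{MN20} and
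\cite{MS24}, among them the list~(3); they are collected in
Theorem~\ref{thm:known}. For groups of Lie type in non-defining characteristic,
strong necessary conditions are already obtained in \cite[\S2]{MS24}, where
the groups in~(2) also appear. We share with these three papers the method of
testing $(*)$ on semisimple and unipotent characters, but as we need the exact
answer we treat this case from the beginning.

\smallskip

In Section 2 we derive Theorem A and Corollary D from Theorems B and C.
Section~3 deals with the classical groups, and Section~4 completes the proof
of Theorem~B. Theorem~C is proved in Section~5.

\smallskip

Blocks are always $p$-blocks, and our reference for them is \cite{Nav98}. The
$p$-part of a non-zero integer $n$ is written $n_p$. A group of order prime to
$q$ has a nilpotent Hall $\{p,q\}$-subgroup, namely a Sylow $p$-subgroup.

\section{A reduction to almost simple groups}

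Throughout this section we take Theorems B and C for granted. We begin with
some standard facts.

\begin{lem}   \label{lem:basic}
 Let $N\unlhd G$ and $R\in\Syl_p(N)$.
 \begin{enumerate}
  \item[\rm(a)] If $G$ satisfies $(*)$, then so do $N$ and $G/N$, and all
   orbits of $G$ on $\Irr(B_0(N))$ have length prime to $q$. Also, $(*)$ is
   preserved by direct products.
  \item[\rm(b)] $G$ satisfies $(*)$ if, and only if,
   $\bO^{q'}(G/\bO_{p'}(G))$ does.
  \item[\rm(c)] If $C_G(R)\le N$, then $\Irr(G/N)\subseteq\Irr(B_0(G))$.
  \item[\rm(d)] If $p\nmid|G:N|$ and $G=NC_G(R)$, then restriction is a
   bijection from $\Irr(B_0(G))$ to $\Irr(B_0(N))$.
 \end{enumerate}
\end{lem}

\begin{proof}
We have $\Irr(B_0(G/N))\subseteq\Irr(B_0(G))$, with equality if $p\nmid|N|$.
The irreducible characters of $N$ lying under those of $B_0(G)$ are exactly
those of $B_0(N)$, by \cite[Thms.~9.2 and~9.4]{Nav98}, and the principal block
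of a direct product is the product of the principal blocks. If
$\chi\in\Irr(G)$ lies over $\theta\in\Irr(N)$, then $\chi(1)/\theta(1)$
divides $|G:N|$ and is divisible by the length of the orbit of $\theta$. This
gives (a) and (b). In (c), $B_0(G)$ is the only block covering $B_0(N)$, by
\cite[9.19, 9.20 and 9.26]{Nav98} and the third main theorem. Part (d) is the
theorem of Alperin \cite{Al76} and Dade \cite{Da77}.
\end{proof}

Besides Theorems B and C, we use the theorem of Malle and Navarro quoted in
the introduction, and the fact that $\SL_p(\eps r)$ does not satisfy $(*)$
when $(\PSL_p(\eps r),p,q)$ is special (Lemma~\ref{lem:PSLp} below).

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:basic}(b) we may replace $G$ by $L$. Note that
$\bO_{p'}(L)=1$ and that $L$ is generated by its $q$-elements.

Suppose that (a) and (b) hold. Each component satisfies $(*)$ by \cite{MN20}
and Theorem~B. Hence so does $E$, which is a quotient of their direct product,
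and then so does $L$ by Lemma~\ref{lem:basic}(d).

Conversely, suppose that $L$ satisfies $(*)$. Let $K_1,\dots,K_s$ be its
components and $S_i=K_i/Z(K_i)$. As $\bO_{p'}(L)=1$, each $Z(K_i)$ is a
$p$-group and $p$ divides each $|S_i|$. Both $K_i$ and $S_i$ satisfy $(*)$. If
$S_i$ has a nilpotent Hall $\{p,q\}$-subgroup, then so has $K_i$. Otherwise
$(S_i,p,q)$ is special by Theorem~B. Then the Schur multiplier of $S_i$ has
order prime to $p$, except in case~(1), where $K_i$ could be $\SL_p(\eps r)$.
Lemma~\ref{lem:PSLp} rules this out, so $K_i=S_i$ and (b) holds.

Let $V=\bO_p(L)$, so that $VE$ is the generalised Fitting subgroup of $L$.
Put $N=VE\,C_L(VP)$. Since $VP\in\Syl_p(VE)$, the Frattini argument shows that
$N\unlhd L$. By Lemma~\ref{lem:basic}(c), all irreducible characters of $L/N$
have degree prime to $q$. By the It\^o--Michler theorem $L/N$ has a normal
Sylow $q$-subgroup, and so it is a $q$-group.

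Now $N$ induces inner automorphisms on $V$. Thus the orbits of $L$ on
$\Irr(V)=\Irr(B_0(V))$ have $q$-power length, and they are trivial by
Lemma~\ref{lem:basic}(a). So all $q$-elements of $L$ centralise $V/V'$, hence
$V$, and we get $V\le Z(L)$. Next, $N$ normalises each $K_i$, because
$P\cap K_i\not\le Z(K_i)$. So $|L:N_L(K_i)|$ is a power of $q$. Regard a
non-trivial character in $\Irr(B_0(S_i))$ as a character in $\Irr(B_0(E))$.
Its stabiliser in $L$ has index prime to $q$ and normalises $K_i$. Therefore
$K_i\unlhd L$.

Theorem C now applies to each of the almost simple groups $A_i=L/C_L(K_i)$.
Since $C_L(E)=C_L(VE)=V$, the group $L/VE$ embeds into $\prod_iA_i/S_i$, so it
has order prime to $p$. Thus $VE/E$ is a central Sylow $p$-subgroup of $L/E$,
and hence a direct factor. It is trivial because $L$ is generated by
$q$-elements. So $|L:E|$ is prime to $p$, and $V\le P$. Finally let $g\in L$.
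By Theorem~C, applied to each $A_i$, some $h\in gE$ centralises $P/V$. The
$p'$-part of $h$ still lies in $gE$. It centralises $P/V$ and $V$, and hence
$P$. This proves (a).

For the last assertion, suppose that (a) holds and that all components have
nilpotent Hall $\{p,q\}$-subgroups. Then so has $E$, and
$|L:C_L(P)|=|E:C_E(P)|$ is prime to $q$. As $P\in\Syl_p(L)$, the group $L$ has
a nilpotent Hall $\{p,q\}$-subgroup. The converse follows from \cite{MN20}.
\end{proof}

\begin{proof}[Proof of Corollary D]
Keep the notation of Theorem A, with $q=2$. If $G$ satisfies $(*)$, then the
proof above shows that $L$ normalises its components and that $C_L(E)\le E$.
If $E=1$, then $L=1$ and $G/\bO_{p'}(G)$ has odd order. Otherwise $p=7$ and all
components are isomorphic to $M_{22}$, by \cite[Thm.~B]{GMV19}, so $L$ is as
claimed. Conversely, an outer involution of $\Aut(M_{22})=M_{22}.2$
centralises a Sylow $7$-subgroup \cite{Atlas}. Hence every group between
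$(M_{22})^k$ and $\Aut(M_{22})^k$ satisfies (a) and (b) of Theorem~A.
\end{proof}

\section{Classical groups}

We first describe the characters that will be used for all groups of Lie type.
We refer to \cite{GM20} for Lusztig series and Jordan decomposition, and for
Sylow tori and their centralisers.

\begin{nota}   \label{nota}
Let $S=G/Z(G)$ be simple, where $G=\bG^F$ for a simple simply connected
algebraic group $\bG$ in characteristic $\ell$ and a Steinberg map $F$. Let
$r$ be the size of the field of definition; for Suzuki and Ree groups $r$ is
an odd power of $\ell$. Let $G^*=\bG^{*F}$ be the dual group and
$S^*=\bO^{\ell'}(G^*)$. The characters in the Lusztig series $\cE(G,t)$ are
trivial on $Z(G)$ exactly when $t\in S^*$.

Assume that $p\ne\ell$. If $S$ is not a Suzuki or Ree group, then $e$ is the
order of $r$ modulo $p$ (modulo $4$ if $p=2$), and $\bS_i$ denotes a Sylow
$\Phi_i$-torus, where $\Phi_i$ is the $i$th cyclotomic polynomial. The
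\emph{principal $e$-series} of $G$ is the set of constituents of
$R_\bM^\bG(1)$, for $\bM=C_\bG(\bS_e)$, and similarly for other finite
reductive groups.
\end{nota}

The principal $e$-series is contained in $B_0(G)$, for good and bad primes
alike \cite[Thm.~A]{En00}. The degree polynomial of a unipotent character
$\chi$ is a linear combination of those of the $R_\bT^\bG(1)$ in which $\chi$
occurs. This gives the following well-known test.
\begin{equation}   \label{eq:test}
 \begin{minipage}{0.85\textwidth}
 If $\bT=C_\bG(\bS_i)$ is a torus and $\Phi_i$ does not divide the degree
 polynomial of $\chi$, then $\chi$ is a constituent of $R_\bT^\bG(1)$.
 \end{minipage}\tag{$\dagger$}
\end{equation}

\begin{lem}   \label{lem:chars}
 Let $t\in G^*$ be a $p$-element, let $\bC=C_{\bG^*}^\circ(t)$, and let $\la$
 be a unipotent character of $C=\bC^F$. Assume one of the following:
 \begin{enumerate}
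  \item[\rm(a)] $\la=1_C$;
  \item[\rm(b)] $\bC$ is an $e$-split Levi subgroup and $\la$ lies in the
   principal $e$-series of $C$;
  \item[\rm(c)] $p=2$ and $G$ is a classical group.
 \end{enumerate}
 Then $B_0(G)$ contains some $\chi\in\cE(G,t)$ with
 $p^k\chi(1)=|G^*:C|_{\ell'}\,\la(1)$ for some $k\ge0$. If $t\in S^*$, then
 $\chi\in\Irr(B_0(S))$.
\end{lem}

\begin{proof}
Take a regular embedding $\bG\le\tilde\bG$ and a $p$-element
$\tilde t\in\tilde G^*$ above $t$. Let $\tilde\chi\in\cE(\tilde G,\tilde t)$
be the Jordan correspondent of $\la$; its degree is $|G^*:C|_{\ell'}\la(1)$.
We claim that $\tilde\chi$ lies in $B_0(\tilde G)$. In case (a) it is the
semisimple character attached to a $p$-element, and the claim is
\cite[Cor.~3.4]{Hi90}. In case (c) the whole series lies in the principal block
by \cite[Thm.~21.14]{CE04}. In case (b) we have
$\tilde\chi=\pm R_\bM^{\tilde\bG}(\theta\la)$, for an $e$-split Levi subgroup
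$\bM$ and a linear character $\theta$ of $\bM^F$ of $p$-power order. By the
character formula, $\tilde\chi$ agrees with $\pm R_\bM^{\tilde\bG}(\la)$ on
$p$-regular elements. All constituents of the latter belong to the principal
$e$-series by \cite[Thm.~3.2]{BMM93}, and the claim follows.

Let $\chi$ be a constituent of the restriction of $\tilde\chi$ to $G$. Then
$\tilde\chi(1)/\chi(1)$ divides $|C_{G^*}(t):C|$, which is a power of $p$
since $t$ is a $p$-element. Finally, a character of $B_0(G)$ that is trivial
on $Z(G)$ lies in $B_0(S)$, by \cite[Thms.~9.9 and~9.10]{Nav98}.
\end{proof}

In Lemmas \ref{lem:linear}--\ref{lem:Ree} we assume that \emph{$q$ is odd, and
that $p$ and $q$ divide $|S|$ and are different from $\ell$}.

For the rest of this section $S$ is classical. We compute in the group $H$
among
\begin{gather*}
 \GL_n(x)\ \ (n\ge2,\ x=\eps r),\qquad\Sp_{2n}(r)\ \ (n\ge2),\\
 \SO_{2n+1}(r)\ \ (n\ge3),\qquad\SO_{2n}^\delta(r)\ \ (n\ge4)
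\end{gather*}
that has the same type as $G^*$. Here $\GL_k(y)$ stands for $\GU_k(-y)$ if
$y<0$. The connected centralisers of a semisimple element of $H$ and of its
image in $G^*$ have the same index and the same unipotent degrees. If
$H=\GL_2(x)$, we choose $\eps$ such that $p$ divides $x-1$, and such that $4$
divides $x-1$ if $p=2$.

Write $[i]_y=(y^i-1)/(y-1)$ and $[k]_y!=[1]_y\cdots[k]_y$. Up to a sign and a
power of $y$, the unipotent character of $\GL_k(y)$ labelled by a partition of
$k$ has degree $[k]_y!/\prod_i[i]_y$, where $i$ runs over the hook lengths.
Let $h(y)\ge2$ be the least positive integer $h$ such that $q$ divides
$[h]_y$. This is $q$ if $y\equiv1\pmod q$, and otherwise it is the order of
$y$ modulo $q$. In both cases $q$ divides $[i]_y$ exactly when $h(y)$
divides~$i$.

\begin{lem}   \label{lem:linear}
 Suppose that $S=\PSL_n(x)$ satisfies $(*)$ and that $p$ divides $x-1$. Then
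 $q>n$, and either $S$ has a nilpotent Hall $\{p,q\}$-subgroup or $(S,p,q)$ is
 special.
\end{lem}

\begin{proof}
All unipotent characters lie in $B_0(S)$, by \eqref{eq:test} if $p$ is odd and
by Lemma~\ref{lem:chars}(c) if $p=2$. Let $\zeta$ and $a$ be roots of unity of
orders $(x-1)_p$ and $(x^p-1)_p$. If $p<n$, let $u\in\SL_n(x)$ be a
$p$-element with eigenvalues
$$a,\ a^x,\ \dots,\ a^{x^{p-1}},\ a^{-[p]_x},\ 1,\ \dots,\ 1.$$
Its centraliser is contained in $\GL_1(x^p)\times\GL_{n-p}(x)$.

Put $h=h(x)$ and suppose that $h\le n$. The following partitions label
unipotent characters of degree divisible by $q$.
$$\begin{array}{l|l|l}
 \text{case}&\text{partition}&\ell'\text{-part of degree, up to sign}\\ \hline
 h\nmid n&(n-h+1,1^{h-1})&[n-1]_x\cdots[n-h+1]_x/[h-1]_x!\\
 h\mid n,\ h\ge3,\ n\ge4&(n-2,2)&[n]_x[n-3]_x/[2]_x\\
 h\mid n,\ h=2,\ n\ge6&(n-3,2,1)&[n]_x[n-2]_x[n-4]_x/[3]_x
\end{array}$$
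This leaves $(n,h)\in\{(2,2),(3,3),(4,2)\}$. Here take $t=u$ if $(n,p)=(4,2)$,
and $t=\diag(\zeta,\zeta^{-1},1,\dots,1)$ otherwise. In the first case
$C_H(t)=\GL_1(x^2)\times\GL_1(x)^2$. In the second case $t$ has an eigenvalue
of multiplicity one. So $C_H(t)\le\GL_1(x)\times\GL_{n-1}(x)$ in both cases,
and $|H:C_H(t)|$ is divisible by $[n]_x$, hence by $q$. By
Lemma~\ref{lem:chars}(a) this contradicts $(*)$.

Thus $h>n$. Since $q$ divides $|S|$, it divides $x-1$, and so $q=h>n$. If
$p<n$, then $x-1$ divides $|H:C_H(u)|$, again a contradiction. If $p=n$, then
$(S,p,q)$ is special. If $p>n$, then the diagonal torus of $H$ has index prime
to $pq$, and $S$ has an abelian Hall $\{p,q\}$-subgroup.
\end{proof}

\begin{lem}   \label{lem:PSLp}
 If $(\PSL_p(x),p,q)$ is special, then $\PSL_p(x)$ satisfies $(*)$ but
 $\SL_p(x)$ does not.
\end{lem}

\begin{proof}
By assumption $[p]_x$ has $p$-part $p$. The map $a\mapsto a^x$ permutes the
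eigenvalues of a $p$-element $t\in\GL_p(x)$ in cycles of $p$-power length. So
either $t$ is conjugate into the diagonal torus $\GL_1(x)^p$, or its
eigenvalues form one cycle and have order $p(x-1)_p$. In the second case
$\det t=a^{[p]_x}\ne1$, where $a$ is an eigenvalue.

Each $\chi\in\Irr(B_0(S))$ lies in the series of a $p$-element of $S^*$, by
\cite{BM89}. This element lifts to a $p$-element of $\SL_p(x)$, whose
centraliser in $H$ is therefore a product of groups $\GL_k(x)$. By Jordan
decomposition $\chi(1)_{\ell'}$ divides $[p]_x!$. This number is congruent to
$p!$ modulo $q$, so it is prime to $q$. On the other hand, an element $t$ of
the second kind has centraliser $\GL_1(x^p)$, of index divisible by $x-1$. By
Lemma~\ref{lem:chars}(a) it gives a character in $B_0(\SL_p(x))$ of degree
divisible by $q$.
\end{proof}

The remaining cases use the following subgroups. If $H=\GL_n(x)$, let $f$ be
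the order of $x$ modulo $p$ and put $y=x^f$. Otherwise let $f$ be the order of
$r^2$ modulo $p$ and put $y=\eta r^f$, where the sign $\eta$ is such that
$y\equiv1$ modulo $p$ (modulo $4$ if $p=2$). Then $H$ has natural subgroups
$$C_k=\GL_k(y)\times X_k\qquad(1\le k\le w),$$
where $X_k$ is $\GL_{n-kf}(x)$, $\Sp_{2(n-kf)}(r)$, $\SO_{2(n-kf)+1}(r)$ or
$\SO^{\delta\eta^k}_{2(n-kf)}(r)$, respectively. Here $w$ is the largest $k$
for which $X_k$ exists; there is no group $\SO_0^-(r)$.

\begin{lem}   \label{lem:odd}
 Suppose that $S$ satisfies $(*)$, that $p$ is odd, and that $f\ge2$ if
 $H=\GL_n(x)$. Then $S$ has a nilpotent Hall $\{p,q\}$-subgroup. Moreover
 $q\nmid x-1$ if $H=\GL_n(x)$, and $q\ne3$ if $H=\SO_8^+(r)$.
\end{lem}

\begin{proof}
Here all $p$-elements of $H$ map into $S^*$. Each $C_k$ is an $e$-split Levi
subgroup, and it is the centraliser of a scalar matrix of order $p$ in
$\GL_k(y)$. By \eqref{eq:test}, $\la\otimes1_{X_k}$ is in the principal
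$e$-series of $C_k$ for every unipotent character $\la$ of $\GL_k(y)$. So
$|H:C_k|\,\la(1)$ is prime to $q$ by Lemma~\ref{lem:chars}(b). In particular:
\begin{enumerate}
 \item[(i)] $q$ does not divide $|H:C_w|$.
\end{enumerate}
We claim that also:
\begin{enumerate}
 \item[(ii)] $q$ does not divide $[w]_y!$;
 \item[(iii)] if $q$ divides $y-1$, then $w<p$.
\end{enumerate}

Let $h=h(y)$. If $h<w$, then the partition $(h,1)$ labels a character of
$\GL_{h+1}(y)$ of degree $\pm y[h]_y$, which is impossible. Suppose that
$h=w$, so that $n\ge2f$. Up to sign, $(y-1)|H:C_1|_{\ell'}$ equals
$$\prod_{n-f<i\le n}(x^i-1),\quad\prod_{n-f<i\le n}(r^{2i}-1),\quad
  (r^n-\delta)(r^{n-f}+\delta\eta)\prod_{n-f<i<n}(r^{2i}-1)$$
in type $A$, types $B$ and $C$, and type $D$, respectively. In each case the
factor belonging to $i=wf$ is divisible by $y^w-1$. In type $D$ this means the
first factor if $wf=n$, when $\delta=\eta^w$, and the second one if $wf=n-f$,
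when $\delta=-\eta^{w+1}$. So $[w]_y$ divides $|H:C_1|$, which is again
impossible. Hence $h>w$, which is (ii).

If $w\ge p$, then $\GL_p(y)$ contains an element of order $(y^p-1)_p$ whose
centraliser in $H$ is $\GL_1(y^p)\times X_p$. The index of this subgroup in
$C_p$ is divisible by $y-1$. So (iii) follows from Lemma~\ref{lem:chars}(a).

Conditions (i)--(iii) do not change when $\Sp_{2n}(r)$ and $\SO_{2n+1}(r)$ are
interchanged, so we may now assume that $S$ is a composition factor of $H$.
Let $T=\GL_1(y)^w\le\GL_w(y)$. By (i) and (ii), $T\times X_w$ contains a Sylow
$q$-subgroup $Q$ of $H$. By \cite{We55}, $\GL_w(y)$ contains a Sylow
$p$-subgroup $P$ of $H$. If $q\nmid y-1$, then $Q\le X_w$. Otherwise we can
take $P\le T$, by (iii). Either way $[P,Q]=1$, and this property passes to
composition factors.

If $H=\GL_n(x)$, then $|H:C_w|_{\ell'}$ is the product of the $|x^i-1|$ with
$n-wf<i\le n$ and $f\nmid i$. This product is not empty, so $q\nmid x-1$
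by~(i). If $H=\SO_8^+(r)$, then $f\le3$ and $X_w$ is trivial or
$\SO_2^\pm(r)$. So $Q$ is abelian, which is false for $q=3$.
\end{proof}

\begin{lem}   \label{lem:two}
 If $p=2$ and $H$ is symplectic or orthogonal, then $S$ does not
 satisfy~$(*)$.
\end{lem}

\begin{proof}
Now $y=\eta r$. We have $w=n$, except that $w=n-1$ if
$H=\SO_{2n}^\delta(r)$ with $\delta\ne\eta^n$. All elements of $\Sp_{2n}(r)$
map into $S^*$. In the orthogonal case the elements of the spinor kernel
$\Omega$ do, and as $|H:\Omega|=2$, these include all elements of $\GL_k(y)$
whose determinant is a square in $\GL_1(y)$. Let $\zeta\in\GL_1(y)$ have order
$(y-1)_2\ge4$. For even $k$, the scalar matrix $\zeta$ in $\GL_k(y)$ thus
gives a $2$-element of $S^*$, and its centraliser in $H$ is $C_k$. We apply
Lemma~\ref{lem:chars}(c), according to the order $j$ of $y$ modulo $q$.

Let $j=1$, and take $a\in\GL_1(y^2)\le\GL_2(y)$ of order $(y^2-1)_2$. In the
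orthogonal case $X_2$ has degree at least $3$ and so contains an involution
outside $\Omega$. So in all cases there is $z\in X_2$ with $z^2=1$ such that
$az$ maps into $S^*$. The connected centraliser of $az$ lies in
$\GL_1(y^2)\times X_2$, whose index is divisible by $y-1$, hence by $q$.

Let $j>1$ be odd. By the order formulae, $q$ divides $|H|$ exactly when
$j\le w$, and it divides $|X_2|$ exactly when $j\le w-2$. If $j<w$, then
$C_{j+1}$ has a unipotent character of degree $\pm y[j]_y$, which is divisible
by $q$. If $j=w$, then $|C_2|$ is prime to $q$, so $q$ divides $|H:C_2|$.

Let $j=2g$ be even. Take $t=\diag(\zeta,\dots,\zeta,\zeta^b)\in\GL_w(y)$, with
$b=2$ if $H$ is orthogonal and $w$ is odd, and $b=1$ otherwise. Then $t$ maps
into $S^*$. Its connected centraliser lies in $C_w$, even if $\zeta^b=-1$,
since $\SO_2^\eta(r)=\GL_1(y)$. We have $|H:C_w|_{\ell'}=\prod_i|y^i+1|$,
where $1\le i\le n$ in types $B$ and $C$, while in type $D$ the range is
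$1\le i\le n-1$ if $\delta=\eta^n$, and $2\le i\le n$ if not. As $q$ divides
$|H|$, the number $g$ does not exceed the upper end of this range. So $q$
divides the factor with $i=g$, or the one with $i=3$ if $g=1$ is not in the
range.
\end{proof}

\section{Exceptional groups and the proof of Theorem B}

We keep Notation~\ref{nota} and the assumptions on $p$ and $q$. In the first
two lemmas $G$ has type $G_2$, $\tw3D_4$, $F_4$, $E_6=E_6^+$,
$\tw2E_6=E_6^-$, $E_7$ or $E_8$. Names and degrees of unipotent characters are
those of \cite[\S13.9]{Ca85}. Let $L_d$ be the centraliser in $G^*$ of a Sylow
$\Phi_d$-torus of $\bG^*$. We will use the following observation.
\begin{equation}   \label{eq:cent}
 \begin{minipage}{0.85\textwidth}
 If $S$ satisfies $(*)$ and $q$ divides $\Phi_d(r)$, then each $p$-element
 $t\in S^*$ is $G^*$-conjugate into $L_d$.
 \end{minipage}\tag{$\ddagger$}
\end{equation}
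Indeed, by Lemma~\ref{lem:chars}(a) the quotient of the order polynomials of
$\bG^*$ and $C^\circ_{\bG^*}(t)$ is not divisible by $\Phi_d$, so $t$
centralises a Sylow $\Phi_d$-torus.

\begin{lem}   \label{lem:e12}
 If $S$ satisfies $(*)$ and $e\le2$, then $|G:\bS_e^F|$ is prime to $pq$.
\end{lem}

\begin{proof}
Choose $y=\eps r$ with $\Phi_e(r)=|y-1|$. Let $\zeta$ have order $p$, or order
$4$ if $p=2$, and let $t\in S^*$ be the image of an element with eigenvalues
$\zeta^{\pm1}$ of the group $\SL_2(r)$ belonging to the highest root $\alpha$.
We have $\zeta^2\ne1$, and $|\langle\beta,\alpha^\vee\rangle|\le1$ for all
roots $\beta\ne\pm\alpha$. So the roots of $\bC=C^\circ_{\bG^*}(t)$ are those
orthogonal to $\alpha$, and its central torus has $|y-1|$ rational points.
Therefore $|G^*:\bC^F|_{\ell'}=|y+1|\,J(r)$, with $J$ as follows.
$$\begin{array}{l|l|l}
 G&[\bC,\bC]^F&J\\ \hline
 G_2&A_1(r)&\Phi_3\Phi_6\\
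 \tw3D_4&A_1(r^3)&\Phi_3\Phi_6\Phi_{12}\\
 F_4&C_3(r)&\Phi_3\Phi_4\Phi_6\Phi_8\Phi_{12}\\
 E_6&A_5(r)&\Phi_3\Phi_4\Phi_6\Phi_8\Phi_9\Phi_{12}\\
 \tw2E_6&\tw2A_5(r)&\Phi_3\Phi_4\Phi_6\Phi_8\Phi_{12}\Phi_{18}\\
 E_7&D_6(r)&\Phi_3\Phi_6\Phi_7\Phi_9\Phi_{12}\Phi_{14}\Phi_{18}\\
 E_8&E_7(r)&\Phi_3\Phi_4^2\Phi_5\Phi_6\Phi_8\Phi_{10}\Phi_{12}\Phi_{15}
   \Phi_{20}\Phi_{24}\Phi_{30}
\end{array}$$
Each $\Phi_i$ with $i\ge3$ that divides the order polynomial of $G$, but not
$J$, divides one of the following unipotent degrees.
$$\begin{array}{l|l|l}
 E_6&\phi_{20,2}&r^2\Phi_4\Phi_5\Phi_8\Phi_{12}\\
 \tw2E_6&\phi_{4,1}&r^2\Phi_4\Phi_8\Phi_{10}\Phi_{12}\\
 E_7&\phi_{168,6}&r^6\Phi_4^2\Phi_7\Phi_8\Phi_9\Phi_{12}\Phi_{14}\Phi_{18}\\
 E_7&\phi_{210,6}&r^6\Phi_5\Phi_7\Phi_8\Phi_9\Phi_{10}\Phi_{14}\Phi_{18}\\
 E_8&\phi_{567,6}&r^6\Phi_3^3\Phi_6^3\Phi_7\Phi_9\Phi_{12}^2\Phi_{14}
   \Phi_{15}\Phi_{18}\Phi_{24}\Phi_{30}
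\end{array}$$
These characters lie in $B_0(S)$ by \eqref{eq:test}, as $C_\bG(\bS_e)$ is a
torus. Together with Lemma~\ref{lem:chars}(a), this shows that $q$ divides no
factor $\Phi_i(r)$ of $|G|$ with $i\ne e$. So $q\nmid|G:\bS_e^F|$, and $q$
divides $\Phi_e(r)$.

Suppose that $p$ divides $|G:\bS_e^F|$. Then $p\le3$, or $p=5$ and $G$ has
type $E_6^\eps$, $E_7$ or $E_8$, or $p=7$ and $G$ has type $E_7$ or $E_8$.

First let $p=3$ and $G=G_2(r)$ or $\tw3D_4(r)$. Then all unipotent characters
of positive defect lie in the principal block (see \cite{HS90} and
\cite{DM87}, or \cite{En00}). Among them is one of degree $r(r^2-1)^2/3$,
respectively $r^3(y-1)^2\Phi_{12}(r)/2$. This is divisible by $q$, a
contradiction.

In the other cases we contradict \eqref{eq:cent}. The exponent of the torus
$L_e$ divides $y^c-1$, where $c=3$ for $\tw3D_4$, $c=2$ for $E_6^{-\eps}$, and
$c=1$ otherwise. The group $S^*$ contains a central quotient of
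$\SL_{p+1}(y)$, as one sees from the subgroups of type $A_2^\pm$ in $G_2$,
$A_3^\pm$ in $F_4$, $A_5^\eps$ in $E_6^\eps$ and $A_7^\pm$ in $E_7$. So it has
an element of order $(y^p-1)_p=p(y-1)_p$. This exceeds $(y^c-1)_p$ unless
$p=c=2$. In that case $S^*$ contains a central quotient of $\SL_5(-y)$, and so
an element of order $(y^4-1)_2>(y^2-1)_2$.
\end{proof}

\begin{lem}   \label{lem:e3}
 If $S$ satisfies $(*)$ and $e\ge3$, then $|G:\bS_e^F|$ is prime to $pq$.
\end{lem}

\begin{proof}
Here $p\ge5$ and $p\equiv1\pmod e$, and all $p$-elements of $G^*$ lie in
$S^*$. A prime modulo which $r$ has order $e$ divides no factor $\Phi_i(r)$ of
$|G|$ with $i\ne e$, with one exception: the prime $5$ in type $E_8$, with
$e=4$ and $i=20$.

Let $d$ be the order of $r$ modulo $q$, and suppose that $d\ne e$. By
\eqref{eq:cent}, $p$ divides $|L_d|$. The known centralisers of Sylow tori
\cite[Table~3.3]{GM20} leave only the following cases. We also list the
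multiplicity $a$ of $\Phi_e$ in the order polynomial, and the order of the
relative Weyl group $W_e$ of a Sylow $\Phi_e$-torus.
$$\begin{array}{l|l|c|l}
 G&(d,e)&a&|W_e|\\ \hline
 \tw3D_4&(1,3),\ (2,6)&2&2^3\cdot3\\
 E_6&(6,3),\ (12,3)&3&2^3\cdot3^4\\
 \tw2E_6&(3,6),\ (12,6)&3&2^3\cdot3^4\\
 E_7&(5,3),\ (12,3),\ (10,6),\ (12,6)&3&2^4\cdot3^4\\
 E_7&(8,4)&2&2^5\cdot3\\
 E_8&(9,3),\ (18,6)&4&2^7\cdot3^5\cdot5\\
 E_8&(20,4),\text{ with }p=5&4&2^{10}\cdot3^2\cdot5
\end{array}$$
In each case $L_d$ has cyclic Sylow $p$-subgroups. So all subgroups of order
$p$ in $G^*$ are conjugate, by \eqref{eq:cent}. The normaliser of a Sylow
$\Phi_e$-torus controls fusion in that torus. Hence $W_e$ is transitive on its
$(p^a-1)/(p-1)$ subgroups of order $p$, and this number divides $|W_e|$.

For $a=3$ this is impossible, as $p^2+p+1>3$ is odd and not divisible by $9$.
For $a=4$ it is impossible, as $p^2+1>10$ is divisible neither by $3$ nor by
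$4$. For $\tw3D_4$ the element $-1\in W_e$ fixes all subgroups, so $p+1$
divides $12$, contrary to $p\equiv1\pmod3$. There remains $E_7$ with
$(d,e)=(8,4)$. Here $\phi_{210,6}$ lies in the principal $4$-series
\cite[Table~2]{BMM93}, and its degree is divisible by $\Phi_8(r)$. This
contradiction shows that $d=e$.

We are done unless $G=E_8(r)$, $e=4$ and $5\in\{p,q\}$. The character
$\phi_{35,2}$ has degree
$r^2\Phi_5\Phi_7\Phi_{10}\Phi_{14}\Phi_{15}\Phi_{20}\Phi_{30}$, so it lies in
$B_0(S)$ by \eqref{eq:test}, and $q\ne5$.

Suppose that $p=5$, and let $\chi$ be the cuspidal unipotent character
$E_8[\zeta]$. Its degree is divisible by $\Phi_4(r)^4/5$, hence by $q$, and
its degree polynomial is prime to $\Phi_{20}$. Let $g$ generate the cyclic
maximal torus $\bS_{20}^F$. Then $g$ is regular, so
$\chi(g)=\langle\chi,R_{\bS_{20}}^\bG(1)\rangle$, which is non-zero by
\eqref{eq:test}. By Brauer's second main theorem, the block of $\chi$ is
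induced from a block $b$ of $C_G(z)$, where $z$ is the $5$-part of $g$. The
block $b$ is unipotent by \cite[Thm.~3.2]{BM89}. Now $C_G(z)$ has type
$\tw2A_4(r^2)$ and $5$ divides $r^2+1$, so its only unipotent block is the
principal one. By the third main theorem $\chi$ lies in $B_0(S)$, a final
contradiction.
\end{proof}

\begin{lem}   \label{lem:Ree}
 Let $S$ be a Suzuki or Ree group. If $p=2$, then $S$ satisfies $(*)$ if, and
 only if, $(S,p,q)$ is special. If $p$ is odd and $S$ satisfies $(*)$, then
 $S$ has an abelian Hall $\{p,q\}$-subgroup.
\end{lem}

\begin{proof}
If $p=2$, then $S=\tw2G_2(r)$, of order $r^3(r^2-1)(r^2-r+1)$, and $q\ge5$. By
\cite{Wa66} the degrees in $B_0(S)$ are
$$1,\quad r^3,\quad r^2-r+1,\quad r(r^2-r+1),\quad
  \tfrac12\sqrt{r/3}\,(r-1)(r\pm\sqrt{3r}+1).$$
They are all prime to $q$ exactly when $q$ divides $r+1$.

If $p=3$, then $S=\tw2F_4(r)$. The unipotent characters of degrees
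$r(r^2-r+1)(r^4-r^2+1)$ and $r^2(r^4-1)^2/3$ lie in the principal block
\cite{Ma90}, and $q$ divides one of these numbers. So $(*)$ fails.

Let $p\ge5$. Consider maximal tori $T_1,T_2,\dots$ of the following orders:
$$\begin{array}{l|l}
 \tw2B_2(r)&r-1,\quad r\pm\sqrt{2r}+1\\
 \tw2G_2(r)&r\pm1,\quad r\pm\sqrt{3r}+1\\
 \tw2F_4(r)&(r\pm1)^2,\quad(r\pm\sqrt{2r}+1)^2,\quad r^2-r+1,\quad
   r^2+r+1\pm\sqrt{2r}\,(r+1).
\end{array}$$
Each prime divisor of $|S|$ greater than $3$ divides exactly one of the
$|T_i|$, and that torus contains a Sylow subgroup for it. Let $t\in T_i$ have
order $p$. By \cite{Su62}, \cite{Wa66} and \cite{Sh75}, either $C_S(t)=T_i$,
or $S=\tw2F_4(r)$ and $C_S(t)$ is one of
$$(r-1)\times\tw2B_2(r),\quad(r\pm1)\times\SL_2(r),\quad
  (r\pm\sqrt{2r}+1)\times\tw2B_2(r).$$
In every case $|S:C_S(t)|$ is divisible by all odd primes dividing some
$|T_j|$ with $j\ne i$; for $\tw2F_4(r)$ these include $3$. As $S\cong S^*$,
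Lemma~\ref{lem:chars}(a) shows that $T_i$ contains a Sylow $q$-subgroup as
well.
\end{proof}

The other cases of Theorem B are in the literature.

\begin{thm}   \label{thm:known}
 Let $S$ be a non-abelian simple group of order divisible by $pq$.
 \begin{enumerate}
  \item[\rm(a)] If $S$ has a nilpotent Hall $\{p,q\}$-subgroup, then $(*)$
   holds.
  \item[\rm(b)] If $q=2$, then $(*)$ holds only for $S=M_{22}$ and $p=7$.
  \item[\rm(c)] If $S$ is alternating, or of Lie type in characteristic $p$ or
   $q$, then $(*)$ fails.
  \item[\rm(d)] If $S$ is sporadic or the Tits group, then $(*)$ holds exactly
   for the five special triples in {\rm(3)}, for $J_1$ with
   $\{p,q\}=\{3,5\}$, and for $J_4$ with $\{p,q\}=\{5,7\}$.
 \end{enumerate}
\end{thm}

Part (a) is from \cite{MN20} and (b) is \cite[Thm.~B]{GMV19}. Part (c) is
\cite[Thm.~2.2 and Lemma~2.3]{MS24}; the alternating case is due to Giannelli,
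Malle and Vallejo for $q<p$, and to Giannelli and Meini for $q>p$. Part (d) is
the computation in \cite[Thm.~2.1]{MS24}.

\begin{proof}[Proof of Theorem B]
The groups $J_1$ and $J_4$ have cyclic Hall subgroups of orders $15$ and $35$,
respectively. So Theorem~\ref{thm:known} leaves only the groups of Lie type
with $q$ odd and $\ell\notin\{p,q\}$. The special ones among them satisfy
$(*)$ by Lemmas~\ref{lem:PSLp} and~\ref{lem:Ree}. The ``only if'' part follows
from Lemmas~\ref{lem:linear}, \ref{lem:odd} and~\ref{lem:two} for classical
groups, and from Lemmas~\ref{lem:e12}, \ref{lem:e3} and~\ref{lem:Ree} for the
others.
\end{proof}

We record a by-product for use in the next section.

\begin{lem}   \label{lem:out}
 Let $S=G/Z(G)$ be of Lie type, with $p$ dividing $|S|$, and let $q$ be odd.
 If $S$ satisfies $(*)$, then $q\ne\ell$ and $q\nmid|Z(G)|$, and $q\ne3$ if
 $S$ is $D_4(r)$ or $\tw3D_4(r)$.
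\end{lem}

\begin{proof}
This is clear if $q\nmid|S|$. Otherwise $\ell\notin\{p,q\}$ by
Theorem~\ref{thm:known}(c), and for classical groups the claim is contained in
Lemmas~\ref{lem:linear}, \ref{lem:odd} and~\ref{lem:two}. In types $E_6^\pm$
and $\tw3D_4$ the Sylow $q$-subgroups of $G$ are abelian by
Lemmas~\ref{lem:e12} and~\ref{lem:e3}, so $q\ne3$.
\end{proof}

\section{Almost simple groups}

It remains to deal with automorphisms. The main point is that a field
automorphism compatible with $(*)$ has to centralise a Sylow $p$-subgroup.

\begin{proof}[Proof of Theorem C]
We may assume that $A>S$, so that $q$ divides $|\Out(S)|$. The group $S$
satisfies $(*)$. If $q=2$, then $A=M_{22}.2$ and $p=7$ by
Theorem~\ref{thm:known}(b). Here $|C_A(P)|=14$ and $|C_S(P)|=7$, so the claim
holds. Thus we may assume that $q$ is odd, and then $S=G/Z(G)$ is of Lie type.

Let $\Delta\le\Out(S)$ be the group of diagonal automorphisms, of order
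$|Z(G)|$. By Lemma~\ref{lem:out} and \cite[Thm.~2.5.12]{GLS98}, $\Delta$ is a
$q'$-group, and $\Out(S)/\Delta$ has a normal cyclic Sylow $q$-subgroup
consisting of field automorphisms. After conjugating in $\Aut(S)$ we therefore
have $A/S=D\rtimes\langle\sigma\rangle$, where $D=[D,\sigma]\le\Delta$ and
$\sigma$ is a field automorphism of $q$-power order $m>1$. We can take
$\sigma$ to be induced by a Steinberg map $F_0$ with $F_0^m=F$. Then
$\bG^{F_0}$ has the same type as $G$, with field size $r_0$ where $r_0^m=r$.
By Lemma~\ref{lem:basic}(a), each character in $\Irr(B_0(S))$ is fixed by a
conjugate of $\sigma$, and hence by an element of $D\sigma$.

Suppose that $p=\ell$. Then $q\nmid|S|$ by Theorem~\ref{thm:known}(c). This
forces $q>|\Delta|$, so $\sigma$ centralises $\Delta$ and $D=1$. Since
$B_0(S)$ contains all irreducible characters but the Steinberg character
\cite[Thm.~6.18]{CE04}, $\sigma$ fixes all irreducible characters of $S$, and
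so all conjugacy classes. As their sizes are prime to $q$, each class meets
$C_S(\sigma)$. This is impossible for a proper subgroup. Hence $p\ne\ell$.

Let $t\in S^*$ have order $p$. By Lemma~\ref{lem:chars}(a), $\cE(G,t)$ meets
$\Irr(B_0(S))$. Diagonal automorphisms stabilise each Lusztig series, so
$\sigma$ stabilises $\cE(G,t)$. Thus the $\bG^*$-class of $t$ is stable under
the map dual to $F_0$, which we also call $F_0$. By the Lang--Steinberg
theorem this class contains an $F_0$-fixed element. So $p$ divides
$|\bG^{*F_0}|=|\hat\bG^{F_0}|$, where $\hat\bG$ is the simply connected cover
of $\bG^*$. Choose $u\in\hat\bG^{F_0}$ of order $p$.

Some power $F_0^c$ acts on a maximal torus of $\hat\bG$ as $s\mapsto s^a$,
where $a\in\{r_0,r_0^2,r_0^3\}$, and $a=r_0^3$ occurs only for $\tw3D_4$.
Since $u$ is conjugate into this torus, $u=F_0^c(u)$ is conjugate to $u^a$ in
$\hat\bG$. As $C_{\hat\bG}(u)$ is connected, the two elements are conjugate in
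$\hat\bG^F$. On the other hand, Lemma~\ref{lem:chars}(a) applied to the image
of $u$ in $S^*$ shows that $u$ centralises a Sylow $q$-subgroup of
$\hat\bG^F$. So the order of $a$ modulo $p$ is prime to $q$. As $q$ is odd,
and $q\ne3$ for $\tw3D_4$, the order of $r_0$ modulo $p$ is prime to $q$ too.

It follows that $p$ divides $r^i-1$ only if it divides $r_0^i-1$, and in that
case
$$(r^i-1)/(r_0^i-1)\equiv m\not\equiv0\pmod p.$$
Now $|G|_{\ell'}$ is a product of factors $(r^i-1)^{\pm1}$, and
$|\bG^{F_0}|_{\ell'}$ is the same expression in $r_0$. So $|G:\bG^{F_0}|$ is
prime to $p$, and the same holds for the adjoint groups, which have the same
orders. Hence $\sigma$ centralises a Sylow $p$-subgroup of the group of
inner-diagonal automorphisms of $S$. In particular it centralises the Sylow
$p$-subgroup of the abelian group $\Delta$, so $D=[D,\sigma]$ and $A/S$ have
order prime to $p$. It also centralises a conjugate of $P$. Thus $SC_A(P)$,
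which is normal in $A$ by the Frattini argument, has index prime to $q$, and
so it equals $A$.
\end{proof}

\end{document}
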